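\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}

\title{\bf Budget Balance Forces a Sink Agent: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We revisit the conflict between {\em efficiency} and {\em budget balance} in quasi-linear domains. \citet{NS} showed that a deterministic, strategyproof, budget-balanced, neutral mechanism has a {\em sink}: an agent whose report is disregarded, up to tie-breaking, and who collects what the others pay. Their proof combines a bounded-domain version of Roberts' theorem, revenue equivalence, and a recursive elimination of unknown payment terms. We give a short, self-contained proof that uses none of the three. One alternating sum of payments shows that some agent can be overruled by arbitrarily weak preferences of the others. One three-cycle of alternatives then shows that this agent is a sink. The tight $1/n$ bound on inefficiency follows in a few lines.
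\end{abstract}

\noindent {\sc JEL Codes: D71, D82}

\medskip
\noindent {\sc Keywords}: strategyproofness; budget balance; neutrality; sink agent; Roberts' theorem.

\section{Introduction}

Suppose the residents of a building must decide whether their courtyard becomes a garden, a playground, or a parking lot. Payments can induce them to say honestly what each option is worth to them, but they want all the money to stay in the building. \citet{GL} showed that they cannot then always select the option of highest total value. There is a crude way out. One resident is left out of the decision, the others run the mechanism of \citet{Clarke} among themselves, and the excluded resident keeps the proceeds.

The main theorem of \citet[Theorem~1]{NS} says that such an exclusion is unavoidable if the mechanism is deterministic and treats the options symmetrically. They reach this conclusion by first determining all the allocation rules and all the payment rules that could occur. This paper finds the excluded agent without determining either.

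\subsection{Contributions of this paper}

We prove the sink theorem (Theorem~\ref{thm:sink}) directly from the incentive constraints, on the same bounded domain and for arbitrary tie-breaking. No outside result is used. The proof works with a single object, the {\em margin}: the vector of amounts by which the agents prefer the selected alternative to a rejected one.

The simplification comes from using budget balance first, and only at profiles close to total indifference. At such profiles we need only the {\em sign} of a payment difference, so no formula for the payments is required. This step names the sink. What remains is a statement about one agent, which is much easier than a characterization of the allocation rule. No welfare weights, social ordering, or separating hyperplane appear.

We also recover the tight bound on inefficiency (Theorem~\ref{thm:bound}) without optimizing over weights. Section~\ref{sec:model} sets up the model, Section~\ref{sec:main} states the results, and the appendix contains the proofs.

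\subsection{Relationship to the literature}

The only earlier proof we know is that of \citet{NS}. It begins with the theorem of \citet{MS} that, with at least three alternatives, a neutral implementable rule on an open interval domain maximizes a weighted sum of valuations. That theorem is itself proved by constructing a social welfare ordering, verifying three axioms for it, and representing it linearly through a supporting hyperplane. Revenue equivalence \citep{KM} then fixes the payments up to unknown functions, and repeated substitution eliminates these functions to show that some weight is zero.

Several of our tools are borrowed. Summing the budget equation with alternating signs over a cube of profiles goes back to \citet{Walker}; see \citet{Yenmez} and \citet{MSh} for related conditions beyond efficient rules. A public-project cube with one exceptional corner is used by \citet{NS}. Lemma~\ref{lem:pad} is the positive association of differences of \citet{Roberts}. Sets of valuation differences are central to Roberts' proof and to its simplification by \citet{LMN}, and Lemmas~\ref{lem:two} and~\ref{lem:three} are neutral, bounded-domain forms of the opening steps of those proofs. In these two lemmas, the pointwise minimum and the profile built from three vectors follow \citet[Propositions~1 and~2]{MS}. Raising two alternatives at once is the {\em elevation of pairs} of \citet{CMT}. What we add is Lemma~\ref{lem:budget}, which assumes nothing about the form of the rule, and the direct passage from that lemma to a sink.

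\section{Model and definitions}
\label{sec:model}

There are agents $N=\{1,\dots,n\}$ and a finite set $A$ of $m\ge 2$ alternatives. Let $I=(-\frac M2,\frac M2)$. A valuation of agent $i$ is a function $v_i:A\to I$, and $V$ is the set of all profiles of valuations. We write $v(a)=(v_1(a),\dots,v_n(a))$. For vectors, $x\ll y$ means that $x_j<y_j$ for all $j$. The indicator function of $B\subseteq A$ is $\one_B$. A deterministic mechanism $\langle f,\mathbf p\rangle$ consists of an allocation rule $f:V\to A$ and payments $p_i:V\to\mathbb R$.

\begin{definition}[Strategyproofness and Budget Balance]
A mechanism is {\em strategyproof} if
\[
v_i(f(v))-p_i(v)\ \ge\ v_i(f(v_i',v_{-i}))-p_i(v_i',v_{-i})\qquad\text{for all } i,\ v,\ v_i'.
\]
It is {\em budget balanced} if $\sum_i p_i(v)=0$ for all $v$.
\end{definition}

In the footnote to their theorem, \citet{NS} explain that neutrality is meant up to tie-breaking and that ties may be broken in any way. The following notion, equivalent to the choice set of \citet{MS}, makes this precise.

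\begin{definition}[Choice Set]
The {\em choice set} $C(v)$ consists of the alternatives $a$ such that $v$ lies in the closure of $f^{-1}(a)$. Thus $f(v)\in C(v)$. The profile $v$ is a {\em tie} if $|C(v)|\ge2$.
\end{definition}

A permutation $\pi$ of $A$ acts on profiles by $\pi(v)(\pi(a))=v(a)$.

\begin{definition}[Neutrality]
\label{def:neutral}
A mechanism is {\em neutral} if $C(\pi(v))=\pi(C(v))$ for all $\pi$ and $v$.
\end{definition}

We impose no symmetry on the payments.

\begin{definition}[Sink]
Agent $i$ is a {\em sink} if $C(v)$ does not depend on $v_i$.
\end{definition}

Away from ties, the selected alternative is therefore a function of $v_{-i}$. By strategyproofness so is the sink's transfer, and by budget balance she receives exactly $\sum_{j\ne i}p_j(v)$. If ties are broken without consulting her, these statements hold at every profile.

For example, let $f$ maximize $\sum_j\lambda_jv_j(a)$, with nonnegative weights that are not all zero and with any tie-breaking. Then $C(v)$ is the set of maximizers, so $f$ is neutral, and $i$ is a sink exactly when $\lambda_i=0$. This is the criterion by which \citet{NS} identify a sink. The last part of the appendix compares the definitions in detail.

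\begin{definition}[Margin]
A vector $d\in\mathbb R^n$ is a {\em margin} if $d=v(f(v))-v(b)$ for some $v\in V$ and some $b\ne f(v)$.
\end{definition}

\section{Deterministic, strategyproof, budget-balanced mechanisms}
\label{sec:main}

\begin{theorem}[\citealp{NS}]
\label{thm:sink}
Let $n\ge2$ and $m\ge3$. If a deterministic mechanism on $V$ is strategyproof, budget balanced, and neutral, then some agent is a sink.\footnote{The conditions on $n$ and $m$ are implicit in the original, whose proof takes $n\ge2$ and invokes a theorem that assumes $m\ge3$. The appendix settles the other cases: the statement is false for $n=1$ and for $m=2$, $n\ge3$, and true for $n=m=2$.}
\end{theorem}

The argument has three steps.
\begin{enumerate}
\item Budget balance yields an agent $i$ and margins in which $i$ loses at least a fixed amount while nobody gains more than an arbitrarily small amount.
\item Neutrality implies that three margins never have a sum that is negative in every coordinate.
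\item If agent $i$ could overturn a decision, the two margins on either side of the switch and a margin from the first step would have such a sum.
\end{enumerate}
The first step needs neither neutrality nor a third alternative. It already contains the Green--Laffont impossibility, since it produces a margin whose coordinates have a negative sum.

A sink is costly in the worst case. The {\em sample inefficiency} of $f$ is
\[
r_n^M(f)=\frac1{nM}\,\sup_{v\in V}\Big[\max_{a\in A}\sum_j v_j(a)-\sum_j v_j(f(v))\Big].
\]

\begin{theorem}[\citealp{NS}]
\label{thm:bound}
The smallest value of $r_n^M(f)$ among the mechanisms of Theorem~\ref{thm:sink} is $1/n$.
\end{theorem}

\section{Summary and future research}

The sink theorem splits into a local fact and a global one. Budget balance makes some agent powerless near total indifference, and neutrality with three alternatives makes her powerless everywhere. The local fact uses only public-project profiles near zero, so it may be useful in domains where no analogue of Roberts' theorem is known. It would also be interesting to find a quantitative version for randomized mechanisms, for which the terms of the alternating sum need not cancel.

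\appendix
\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:sink}}

\noindent{\bf Step 1: budget balance names an agent.}

\begin{lemma}[Overruled Agent]
\label{lem:budget}
Let $n\ge2$ and let the mechanism be strategyproof and budget balanced. There are an agent $i$ and a number $t>0$ such that, for every $\epsilon>0$, some margin $d$ has $d_i\le-t$ and $\max_j d_j\le\epsilon$.
\end{lemma}

\begin{proof}
Suppose not. Since $N$ is finite, for each $t>0$ all sufficiently small $\epsilon>0$ satisfy:
\begin{equation}
\label{eq:none}
\text{no margin $d$ has } \min_j d_j\le-t \text{ and } \max_j d_j\le\epsilon.
\end{equation}
Choose $\frac M2>\alpha>\beta>\gamma>0$ so that \eqref{eq:none} holds for $(t,\epsilon)=(\alpha,\beta)$ and for $(t,\epsilon)=(\beta,\gamma)$.

Fix $a\in A$, and identify $x\in I^n$ with the profile in which each agent $j$ values $a$ at $x_j$ and everything else at $0$. If $f(x)=a$ then $x$ is a margin, and otherwise $-x$ is a margin. Hence:
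\begin{enumerate}
\item[(i)] if $\min_j x_j\le-\alpha$ and $\max_j x_j\le\beta$, then $f(x)\ne a$;
\item[(ii)] if $\max_j x_j\ge\beta$ and $\min_j x_j\ge-\gamma$, then $f(x)=a$.
\end{enumerate}
If a change in $x_i$ does not affect whether $a$ is selected, it does not affect $p_i$, since agent $i$ would otherwise always prefer the cheaper of the two reports.

For $S\subseteq N$, let $x^S$ equal $-\alpha$ on $S$ and $\beta$ elsewhere. By (i), $f(x^S)\ne a$ for $S\neq\emptyset$, so $p_i(x^S)=p_i(x^{S\cup\{i\}})$ for these $S$. Budget balance now gives
\begin{align}
0=\sum_{S\subseteq N}(-1)^{|S|}\sum_i p_i(x^S)
&=\sum_i\ \sum_{S\subseteq N\setminus\{i\}}(-1)^{|S|}\big[p_i(x^S)-p_i(x^{S\cup\{i\}})\big]\notag\\
&=\sum_i\big[p_i(x^\emptyset)-p_i(x^{\{i\}})\big].\label{eq:cube}
\end{align}
Let agent $i$ have value $-\gamma$ while all the others report $\beta$. By (ii) and $n\ge2$, alternative $a$ is selected both here and at $x^\emptyset$, so she pays $p_i(x^\emptyset)$. She does not gain by reporting $-\alpha$, which means that
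\[
-\gamma-p_i(x^\emptyset)\ \ge\ -p_i(x^{\{i\}}).
\]
Every term of the last sum in \eqref{eq:cube} is thus at most $-\gamma$, a contradiction.
\end{proof}

\noindent{\bf Step 2: neutrality restricts the margins.}
Throughout this step the mechanism is strategyproof.

\begin{lemma}[Monotonicity]
\label{lem:pad}
Let $u,v\in V$ and $f(v)=a$. If $a$ is the unique maximizer of $u_j-v_j$ for every $j$ with $u_j\ne v_j$, then $f(u)=a$.
\end{lemma}

\begin{proof}
Change the reports from $v$ to $u$ one at a time. If agent $j$'s change moved the outcome from $a$ to $b\ne a$, the sum of her two incentive constraints would give $(u_j-v_j)(b)\ge(u_j-v_j)(a)$.
\end{proof}

\begin{lemma}[Two Margins]
\label{lem:two}
A neutral mechanism has no margins $d,d'$ with $d+d'\ll0$.
\end{lemma}

\begin{proof}
Suppose it does, and write $d=v(a)-v(b)$ with $f(v)=a\ne b$. Relabeling the alternatives in a profile that yields $d'$ gives, by neutrality, a profile $v'$ with $d'=v'(b)-v'(a)$ and $b\in C(v')$. So some profile $w$ near $v'$ has $f(w)=b$ and $d+w(b)-w(a)\ll0$. We can therefore pick numbers $c_j$ with
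\[
v_j(a)-w_j(a)<c_j<v_j(b)-w_j(b).
\]
With minima taken pointwise, define
\[
u_j=\min\{v_j,\,w_j+c_j\}-\min\{0,c_j\}+\eta\one_{\{a,b\}}.
\]
For $\eta=0$ this function lies between $\min\{v_j,w_j\}$ and $\max\{v_j,w_j\}$, so $u\in V$ for small $\eta>0$.

The function $\min\{v_j,w_j+c_j\}$ is at most $v_j$, with equality at $a$ but not at $b$. Hence $a$ is the unique maximizer of $u_j-v_j$. The same function is at most $w_j+c_j$, with equality at $b$ but not at $a$. Hence $b$ is the unique maximizer of $u_j-w_j$. Lemma~\ref{lem:pad} gives both $f(u)=a$ and $f(u)=b$, a contradiction.
\end{proof}

\begin{lemma}[Three Margins]
\label{lem:three}
If $m\ge3$, a neutral mechanism has no margins $d,d',d''$ with $d+d'+d''\ll0$.
\end{lemma}

\begin{proof}
Suppose it does. For each $j$, the numbers $d_j,d_j',d_j''$ lie in $(-M,M)$ and have a negative sum. Increase all three strictly, within $(-M,M)$, so that their sum becomes zero. They are then the cyclic differences of three reals at pairwise distances less than $M$, which we can translate into $I$. This gives $x,y,z\in I^n$ with
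\[
x-y\gg d,\qquad y-z\gg d',\qquad z-x\gg d''.
\]
Form a profile by assigning the vector $x$ to one alternative, $y$ to a second, and $z$ to all the rest. According as the selected alternative carries $y$, $z$, or $x$, we obtain the margin $y-x\ll-d$, or $z-y\ll-d'$, or $x-z\ll-d''$. Each contradicts Lemma~\ref{lem:two}.
\end{proof}

\noindent{\bf Step 3: the overruled agent is a sink.}
Take $i$ and $t$ from Lemma~\ref{lem:budget}. Let $f(w)=a$, and let $w'\in V$ satisfy $w'_j=w_j+\eta\one_{\{a\}}$ for all $j\ne i$, where $\eta>0$ and $w_i'$ is {\em arbitrary}. We claim that $f(w')=a$.

If not, walk along the segment from $w$ to $w'$ in $K>2M/t$ equal steps. At some step, say from $u$ to $u'$, the outcome changes from $a$ to some $b\ne a$. The margins $d=u(a)-u(b)$ and $d'=u'(b)-u'(a)$ satisfy
\[
d+d'=\frac{(w'-w)(b)-(w'-w)(a)}{K}.
\]
Coordinate $i$ of this vector is less than $2M/K<t$, and every other coordinate equals $-\eta/K$. Lemma~\ref{lem:budget} with $\epsilon=\eta/(2K)$ supplies a margin $d''$ with $d+d'+d''\ll0$. This contradicts Lemma~\ref{lem:three} and proves the claim.

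Now let $a\in C(v)$ and let $v_i'$ be any valuation. Apply the claim with $w$ arbitrarily close to $v$, with $\eta$ arbitrarily small, and with $w_i'=v_i'$. It shows that $a\in C(v_i',v_{-i})$. Exchanging $v_i$ and $v_i'$ gives $C(v)=C(v_i',v_{-i})$, so $i$ is a sink. This proves Theorem~\ref{thm:sink}. \qed

\subsection*{Proof of Theorem~\ref{thm:bound}}

Let $i$ be a sink, and let $v_j=\eta\one_{\{a\}}$ for all $j$, with $\eta>0$ small. Selecting anything but $a$ near $v$ would produce a margin $d\ll0$, contrary to Lemma~\ref{lem:two} with $d'=d$. So $C(v)=\{a\}$. Then $a$ is still selected when $i$ values $a$ at $-\frac M2+\eta$ and another alternative at $\frac M2-\eta$. The welfare lost is at least $M-(n+1)\eta$, and letting $\eta\to0$ gives $r_n^M(f)\ge1/n$.

For tightness, use the mechanism from the introduction: maximize $\sum_{j\ne i}v_j$, charge the agents in $N\setminus\{i\}$ their Clarke payments, and give the proceeds to $i$. No other alternative is better for $N\setminus\{i\}$ in total, and none is better for $i$ by as much as $M$. \qed

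\subsection*{On the statement of Theorem~\ref{thm:sink}}

The proofs above do not use the following remarks. They confirm that our formulation loses nothing from the original one.

\paragraph{Choice sets and ties.}
\citet{MS} put $a$ in the choice set at $v$ if $a$ is selected after every feasible increase of $v(a)$ in all coordinates. This condition implies $a\in C(v)$. The converse follows from Lemma~\ref{lem:pad}, applied from a profile that selects $a$ and is close enough to $v$. So Definition~\ref{def:neutral} is exactly the neutrality assumed in the theorem that \citet{NS} invoke. Lemma~\ref{lem:pad} also shows that every $v$ is in the closure of an open set on which $f$ equals $f(v)$. Hence the profiles that are not ties form an open dense set.

\paragraph{Neutrality at ties.}
Definition~4 of \citet{NS}, read without their footnote, requires $f(\pi(v))=\pi(f(v))$ whenever $\pi(v)\ne v$. This implies Definition~\ref{def:neutral}. Indeed, by the previous paragraph, each $a\in C(v)$ is selected at profiles $w$ arbitrarily near $v$ whose vectors $w(b)$, $b\in A$, are distinct. So $\pi(C(v))\subseteq C(\pi(v))$, and $\pi^{-1}$ gives the reverse inclusion.

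In fact no strategyproof mechanism meets the literal requirement when $m\ge3$, so on that reading the theorem holds vacuously. To see this, let $v_j=\eta\one_{\{a,b\}}$ for all $j$. Let $\sigma$ swap $a$ with $b$, and let $\pi$ swap $a$ with a third alternative. Then $\pi\sigma(v)=\pi(v)\ne v$, which forces $\sigma(f(v))=f(v)$. Thus $f(v)\notin\{a,b\}$ and $(-\eta,\dots,-\eta)$ is a margin, contrary to Lemma~\ref{lem:two}.

Once arbitrary tie-breaking is allowed, the conclusion must also be read up to ties. Serial dictatorship without payments satisfies all the hypotheses, yet it obeys any given agent when all the others are indifferent.

\paragraph{One agent or two alternatives.}
For $n=1$, letting the agent choose for free leaves no sink. For $m=2$ and $n\ge3$, use majority voting without payments, where indifferent agents abstain and the lowest-numbered voter settles an even split. This mechanism is strategyproof, budget balanced, and neutral, even in the literal sense. Each agent is pivotal at some profile where nobody is indifferent, so there is no sink.

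For $n=m=2$ the theorem holds, by a fixed-price argument in the spirit of \citet{HR}. Let $A=\{a,b\}$ and $x_j=v_j(a)-v_j(b)$. From any two profiles that select $a$, we can reach a common profile by raising $x_1$ and then $x_2$. The outcome stays $a$ by Lemma~\ref{lem:pad}, so the mover's payment is unchanged, and by budget balance so is the other agent's. The same applies to $b$. Payments thus depend only on the outcome, and both outcomes occur by neutrality.

Let $\tau_j$ be agent $j$'s payment at $a$ minus her payment at $b$, so that $\tau_1=-\tau_2$. By strategyproofness, $f$ is constant on each open quadrant cut out by the lines $x_j=\tau_j$. Neutrality makes the zero profile a tie, so $\tau_1=\tau_2=0$. In the two quadrants where the agents agree, they get their common favorite by Lemma~\ref{lem:two}. In the other two, neutrality makes the same agent prevail, say agent~1. By Lemma~\ref{lem:pad} she also prevails when $x_1\ne0=x_2$. So $C(v)$ is the set of her favorite alternatives, and agent~2 is a sink.

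\end{document}
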